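\documentclass{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}{Question}

\renewcommand{\phi}{\varphi}
\newcommand{\mv}[1]{\llbracket #1\rrbracket}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\wid}{\mathrm{wid}}
\newcommand{\awid}{\mathrm{awid}}
\newcommand{\WC}{\mathcal{WC}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{The complexity of $k$-resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $k$-resolution, two clauses may be resolved only if one of them has at
most $k$ literals. The other parent and the resolvent can have any length.
The system was introduced by Kleine B\"uning in 1993. Refutability was known
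to be decidable in polynomial time for $k\le 2$, and Gwynne and Kullmann
conjectured that no such procedure exists for $k\ge 3$. We prove that one
exists for every fixed $k$. For a formula $\phi$ on $n$ variables it takes
time $O(n^{2k}+n^k\lVert\phi\rVert)$. The exponent has to grow linearly with
$k$, without any complexity assumption, and the problem is EXPTIME-complete
if $k$ is a part of the input. It also follows that recognizing the class
$\WC_k$ of formulas on which $k$-resolution is complete under all partial
assignments is coNP-complete. Finally, we construct 4-CNF formulas that have
a $k$-resolution refutation and require resolution width $2k-7$. Hence, the
factor $2$ in the known comparison of asymmetric and symmetric width is
optimal.
\end{abstract}

\section{Introduction}

Unit resolution is efficient because one parent in every step is a unit
clause. Kleine B\"uning~\cite{KB93} relaxed this condition by allowing one
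parent to have up to $k$ literals. The resulting system is called
\emph{$k$-resolution}, and the least $k$ for which it refutes a formula is
the \emph{asymmetric width} of the formula~\cite{K99,BK14}. Unlike the usual
width~\cite{BW01}, this measure is meaningful for formulas with long clauses.
For example, it is at most $1$ for all unsatisfiable Horn formulas. Gwynne
and Kullmann~\cite{GK13} used it to define target classes $\WC_k$ for
knowledge compilation. The first of them is the class of unit refutation
complete (URC) formulas.

Refutations of width $k$ can be searched for by generating all clauses with
at most $k$ literals. This does not work for $k$-resolution. If $k\ge3$, a
step can lengthen an already long clause, and there are exponentially many
long clauses to consider. Polynomial time decidability was known for
$k\le 2$, see~\cite{BKB96}, and the case of a fixed $k\ge 3$ has, to our
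knowledge, remained open. Gwynne and Kullmann conjectured that for $k\ge 3$,
no polynomial time procedure characterizes
$\WC_k$~\cite[Section~1.1]{GK13}.

The closest earlier result is due to Kullmann~\cite{K99}. He obtained a
polynomial time algorithm for a stronger system, in which a short clause may
be added whenever it follows by input resolution from the formula and the
short clauses added before. That algorithm does not decide $k$-resolution.
For instance, the stronger system refutes the formula consisting of all
$2^{k+1}$ full clauses on $k+1$ variables, while $k$-resolution cannot make a
single step on it.

We solve the problem using the approach of Ku\v{c}era and
Savick\'y~\cite{KS20}. They study a CNF formula through the closure operator
of its implicational dual rail encoding, and they simulate resolution on
binary clauses by unit propagation on meta-variables representing these
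clauses. We introduce a meta-variable for every clause with at most $k$
literals and combine these with the dual rail encoding. The point is to let
only short clauses propagate, while a long clause may only be falsified. This
restricted closure captures $k$-resolution exactly, so long resolvents never
have to be stored. The proof also uses two standard ideas, namely conflict
analysis as a translation of unit propagation into input
resolution~\cite{C70,BKS04}, and an induction along a refutation of the kind
used for absorbed clauses in~\cite{AFT11}.

The same characterization gives lower bounds. We use it to relate
$k$-resolution to existential pebble games and to separate asymmetric width
from the usual width.

Section~\ref{sec:basic} fixes the notation and Section~\ref{sec:results}
states the results. The characterization and the algorithm are in
Section~\ref{sec:char}. Section~\ref{sec:time} contains the lower bounds on
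the running time, Section~\ref{sec:wc} treats the classes $\WC_k$, and
Section~\ref{sec:width} compares the two notions of width. Open questions are
collected in Section~\ref{sec:further}.

\section{Basic Concepts}
\label{sec:basic}

\subsection{Resolution with a Short Parent}

A \emph{clause} is a set of literals without a complementary pair, $\bot$ is
the empty clause, and a \emph{formula} is a set of clauses. The number of
occurrences of literals in a formula $\phi$ is $\lVert\phi\rVert$. For a
clause $C$, let $\neg C=\{\neg l\mid l\in C\}$. A set of literals $\alpha$
\emph{falsifies} $C$ if $\neg C\subseteq\alpha$. A \emph{partial assignment}
is a set of literals $\alpha$ without a complementary pair, and
$\phi(\alpha)$ is the restriction of $\phi$ by $\alpha$.

If clauses $A\ni l$ and $B\ni\neg l$ have no other complementary pair, their
\emph{resolvent} is $(A\setminus\{l\})\cup(B\setminus\{\neg l\})$. Throughout
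the paper, $k\ge1$ and a clause is \emph{short} if it has at most $k$
literals.

\begin{definition}[\cite{KB93}]
A \emph{$k$-derivation} from $\phi$ is a sequence of clauses, each of which
belongs to $\phi$ or is the resolvent of two earlier clauses, at least one of
them short. A clause is \emph{$k$-derivable} if it occurs in a
$k$-derivation. The formula $\phi$ is \emph{$k$-refutable} if $\bot$ is
$k$-derivable.
\end{definition}

For an unsatisfiable formula $\phi$, the \emph{asymmetric width}
$\awid(\phi)$ is the least $k$ such that $\phi$ is $k$-refutable. The
\emph{(symmetric) width} $\wid(\phi)$ is the least $w$ such that $\phi$ has a
resolution refutation in which all clauses have at most $w$ literals.

\begin{definition}[\cite{GK13}]
A formula $\phi$ belongs to $\WC_k$ if for every partial assignment $\alpha$,
the formula $\phi(\alpha)$ is satisfiable or $k$-refutable.
\end{definition}

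\subsection{Dual Rail Closure}

Let $\sigma$ be a set of clauses and $\alpha$ a set of literals. By
$\cl(\sigma,\alpha)$ we denote the least set $\beta\supseteq\alpha$ of
literals that is \emph{closed under $\sigma$}, which means
\[
l\in S\in\sigma\quad\text{and}\quad\neg(S\setminus\{l\})\subseteq\beta
\qquad\Longrightarrow\qquad l\in\beta\,.
\]
These are the implications of the dual rail encoding of
$\sigma$~\cite{BKNW09,KS20}. The closure may contain complementary literals.
It is monotone in both arguments, and $\alpha'\subseteq\cl(\sigma,\alpha)$
implies $\cl(\sigma,\alpha')\subseteq\cl(\sigma,\alpha)$.

\subsection{Existential Pebble Games}

We consider finite structures $\mathbf A$, $\mathbf B$ with unary and binary
relations, with universes $A$ and $B$. A partial map is identified with a
subset of $A\times B$. Duplicator wins the \emph{existential $p$-pebble game}
on $\mathbf A$ and $\mathbf B$ if there is a non-empty family $\F$ of partial
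homomorphisms of size at most $p$ with the following properties~\cite{KV95}.
\begin{itemize}
\item The family $\F$ is closed under subsets.
\item For every $h\in\F$ with $|h|<p$ and every $a\in A$, there is $b\in B$
such that $h\cup\{(a,b)\}\in\F$.
\end{itemize}
We use two known results. Their proofs construct coloured or directed graphs,
so they apply to the structures considered here.

\begin{theorem}[\cite{KP03,B13}]\label{thm:games}
If $p$ is a part of the input, deciding the winner of the existential
$p$-pebble game is EXPTIME-complete. For every fixed $p\ge15$, no
deterministic multi-tape Turing machine decides the winner in time
$O(s^{(p-3)/12})$, where $s$ is the total size of the structures.
\end{theorem}

\section{Results}
\label{sec:results}

\subsection{A Polynomial Time Algorithm}

The main result is proved in Section~\ref{sec:char}. Its time bound refers to
a random access machine.

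\begin{theorem}\label{thm:main}
Let $k$ be fixed and let $\phi$ be a formula on $n\ge1$ variables.
\begin{enumerate}
\item[(a)] One can decide in time $O(n^{2k}+n^k\lVert\phi\rVert)$ whether
$\phi$ is $k$-refutable.
\item[(b)] If it is, a $k$-derivation of $\bot$ with at most $n(2n+1)^k$
resolution steps can be found in polynomial time.
\item[(c)] Given also a clause $C$ of any length on the variables of $\phi$,
one can decide in polynomial time whether some subclause of $C$ is
$k$-derivable.
\end{enumerate}
\end{theorem}

By definition, $\WC_k$ consists of the formulas all of whose unsatisfiable
restrictions are recognized by the algorithm in (a). This disproves the
conjecture from~\cite{GK13} mentioned in the introduction.

\subsection{Dependence on $k$}

The exponent in Theorem~\ref{thm:main} is optimal up to a constant factor.
The next theorem is proved in Section~\ref{sec:time}. Its counterpart for
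symmetric width is due to Berkholz~\cite{B12}.

\begin{theorem}\label{thm:time}
\mbox{}
\begin{enumerate}
\item[(a)] Deciding for given $\phi$ and $k$ whether $\phi$ is $k$-refutable
is EXPTIME-complete.
\item[(b)] There is $c>0$ such that for every sufficiently large fixed $k$,
no deterministic multi-tape Turing machine decides $k$-refutability in time
$O(L^{ck})$, where $L$ is the length of the input.
\end{enumerate}
\end{theorem}

\subsection{Recognition of $\WC_k$}

Recognizing $\WC_1$, the class of URC formulas, is
coNP-complete~\cite{CKV12}. In Section~\ref{sec:wc} we extend this to all
levels. Membership in coNP is the part that needs Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:wc}
For every fixed $k\ge1$, deciding whether a formula belongs to $\WC_k$ is
coNP-complete.
\end{theorem}

\subsection{Asymmetric and Symmetric Width}

If all clauses of an unsatisfiable formula $\phi$ have at most $q$ literals,
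then
\[
\wid(\phi)\le\awid(\phi)+\max(q,\awid(\phi))\,,
\]
see~\cite{K99,BK14}. For bounded $q$, the two measures thus differ at most by
a factor of about $2$. We show in Section~\ref{sec:width} that this factor is
attained.

\begin{theorem}\label{thm:width}
For every $k\ge5$, there is a $k$-refutable formula $\phi$ with at most four
literals in each clause such that $\wid(\phi)\ge 2k-7$.
\end{theorem}

This excludes every bound of the form $\wid(\phi)\le\awid(\phi)+g(q)$, such
as the additive bound conjectured in~\cite{BK14}.

\section{Characterization of $k$-Resolution}
\label{sec:char}

Fix $k$ and a formula $\phi$ on $n$ variables. Let $K$ be the set of all
short clauses on these variables, including $\bot$, and let
$N=|K|\le(2n+1)^k$.

\subsection{Saturated Sets of Short Clauses}

\begin{definition}\label{def:support}
A set $\sigma\subseteq K$ \emph{supports} a clause $C$ if
$\cl(\sigma,\neg C)$ falsifies a clause of $\sigma\cup\phi$. It is
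\emph{saturated} if it contains every short clause that it supports.
\end{definition}

The clause $C$ may be long. Note that the closure is taken under $\sigma$
only, so the long clauses of $\phi$ do not propagate.

\begin{lemma}\label{lem:complete}
A saturated set $\sigma$ supports every $k$-derivable clause.
\end{lemma}

\begin{proof}
We use induction along a $k$-derivation. A clause $C\in\phi$ is supported,
since $\neg C$ falsifies it. Let $R$ be the resolvent of $A\ni l$ and
$B\ni\neg l$, where $B$ is short and both $A$ and $B$ are supported. Since
$\sigma$ is saturated, $B\in\sigma$.

The set $\neg R$ falsifies $B\setminus\{\neg l\}$, so
$\neg l\in\cl(\sigma,\neg R)$. It also falsifies $A\setminus\{l\}$. Hence,
$\neg A\subseteq\cl(\sigma,\neg R)$ and
$\cl(\sigma,\neg A)\subseteq\cl(\sigma,\neg R)$. The smaller of these two
sets falsifies a clause of $\sigma\cup\phi$, and so does the larger one.
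\end{proof}

\begin{lemma}\label{lem:sound}
Let $\sigma\subseteq K$ support $C$ and let $\Pi$ be a $k$-derivation that
contains a subclause of every clause of $\sigma$. Then $\Pi$ can be extended
by at most $n$ resolution steps, and at most one clause of $\phi$, to a
$k$-derivation containing a subclause of $C$. The extension can be found in
time polynomial in $n$ and the sizes of $\phi$, $\sigma$, and $\Pi$.
\end{lemma}

\begin{proof}
For each $S\in\sigma$, choose a subclause $S'$ occurring in $\Pi$, and let
$\sigma'$ be the set of these subclauses. All of them are short.

Start with the partial assignment $\beta_0=\neg C$. Assume that
$\beta_{i-1}$ falsifies no clause of $\sigma'\cup\phi$ and is not closed
under $\sigma'$. Choose $l_i\in S_i\in\sigma'$ such that
$l_i\notin\beta_{i-1}$ and $\beta_{i-1}$ falsifies $S_i\setminus\{l_i\}$, and
put $\beta_i=\beta_{i-1}\cup\{l_i\}$. Since $S_i$ is not falsified,
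$\neg l_i\notin\beta_{i-1}$. Thus, $\beta_i$ is a partial assignment and the
process stops at some $\beta_t$ with $t\le n$.

We claim that $\beta_t$ falsifies a clause of $\sigma'\cup\phi$. Otherwise,
$\beta_t$ is closed under $\sigma'$. Consider $l\in S\in\sigma$ such that
$\beta_t$ falsifies $S\setminus\{l\}$. As $S'\subseteq S$ is not falsified,
we have $l\in S'$ and, therefore, $l\in\beta_t$. So $\beta_t$ is closed under
$\sigma$ and contains $\cl(\sigma,\neg C)$. Since $\sigma$ supports $C$, the
assignment $\beta_t$ falsifies a clause of $\sigma\cup\phi$ and, hence, also
a clause of $\sigma'\cup\phi$. This proves the claim.

Let $R_t\in\sigma'\cup\phi$ be falsified by $\beta_t$. For $i=t,\dots,1$, we
obtain a clause $R_{i-1}$ falsified by $\beta_{i-1}$ as follows. If
$\neg l_i\notin R_i$, let $R_{i-1}=R_i$. Otherwise, both
$R_i\setminus\{\neg l_i\}$ and $S_i\setminus\{l_i\}$ are falsified by the
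partial assignment $\beta_{i-1}$. Consequently, $R_i$ and $S_i$ have a
resolvent, it is falsified by $\beta_{i-1}$, and we take it for $R_{i-1}$.
The step is allowed, since $S_i$ is short. The last clause $R_0$ is falsified
by $\neg C$, that is, $R_0\subseteq C$.
\end{proof}

Let $\sigma^*$ be the set of the short clauses that have a $k$-derivable
subclause.

\begin{proposition}\label{prop:char}
The set $\sigma^*$ is the least saturated set. A clause $C$ has a
$k$-derivable subclause if and only if $\sigma^*$ supports $C$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sound}, every clause supported by $\sigma^*$ has a
$k$-derivable subclause. In particular, $\sigma^*$ is saturated.

Conversely, let $\sigma$ be saturated and let $C'\subseteq C$ be
$k$-derivable. By Lemma~\ref{lem:complete}, $\sigma$ supports $C'$, and by
monotonicity of the closure, it supports $C$. For short clauses $C$, this
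gives $\sigma^*\subseteq\sigma$. For $\sigma=\sigma^*$, it gives the
remaining implication.
\end{proof}

\subsection{A Horn Encoding}

We introduce a meta-variable $\mv{D}$ for every $D\in K$, and a meta-variable
$\mv{D,l}$ for every $D\in K$ and every literal $l$. The former represents
$D\in\sigma$ and the latter represents $l\in\cl(\sigma,\neg D)$. Let
$H_k(\phi)$ be the definite Horn formula in Table~\ref{tab:horn}. For a fixed
$D$, group (h2) is the implicational dual rail encoding of $K$, in which each
clause is switched on by its meta-variable.

\begin{table}[ht]
\centering
\begin{tabular}{cll}
\toprule
group & implication & condition\\
\midrule
(h1) & $\mv{D,\neg l}$ & $l\in D$\\[2pt]
(h2) & $\mv{S}\wedge\bigwedge_{e\in S\setminus\{l\}}\mv{D,\neg e}\to\mv{D,l}$
     & $l\in S\in K$\\[2pt]
(h3) & $\mv{S}\wedge\bigwedge_{e\in S}\mv{D,\neg e}\to\mv{D}$
     & $S\in K$\\[2pt]
(h4) & $\bigwedge_{e\in C}\mv{D,\neg e}\to\mv{D}$ & $C\in\phi$\\
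\bottomrule
\end{tabular}
\caption{The formula $H_k(\phi)$. In each group, $D$ ranges over $K$.}
\label{tab:horn}
\end{table}

\begin{lemma}\label{lem:horn}
The variable $\mv{D}$ is true in the least model of $H_k(\phi)$ if and only
if $D\in\sigma^*$.
\end{lemma}

\begin{proof}
Make $\mv{D}$ true exactly if $D\in\sigma^*$, and $\mv{D,l}$ true exactly if
$l\in\cl(\sigma^*,\neg D)$. This satisfies (h1) and (h2) by the definition of
the closure. It satisfies (h3) and (h4), because $\sigma^*$ is saturated.

On the other hand, take any model and let $\sigma$ be the set of all $D$ for
which $\mv{D}$ is true. By (h1) and (h2), $\mv{D,l}$ is true for all
$l\in\cl(\sigma,\neg D)$. By (h3) and (h4), $\sigma$ is then saturated, so
$\sigma^*\subseteq\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The formula $H_k(\phi)$ has length $O(k^2N^2+N\lVert\phi\rVert)$ and its
least model can be computed in linear time~\cite{DG84}. By
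Lemma~\ref{lem:horn}, this yields $\sigma^*$. Since $\phi$ is $k$-refutable
if and only if $\bot\in\sigma^*$, we obtain (a). Part (c) follows from
Proposition~\ref{prop:char} by computing one more closure.

For (b), start with $\sigma=\emptyset$ and the empty derivation. While
$\sigma$ supports a clause $D\in K\setminus\sigma$, extend the derivation by
Lemma~\ref{lem:sound} so that it contains a subclause of $D$, and add $D$ to
$\sigma$. There are at most $N$ rounds with at most $n$ resolution steps
each. The final set $\sigma$ is saturated, so it contains $\sigma^*$ and,
hence, $\bot$. Then the derivation contains $\bot$ as well.
\end{proof}

\section{Lower Bounds on the Running Time}
\label{sec:time}

Let $k\ge2$ and let $\mathbf A$, $\mathbf B$ be structures with unary and
binary relations. We use the direct encoding of the homomorphism problem,
whose connection with local consistency is well known, see~\cite{JP12}. We
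replace each value by $k+1$ copies, which makes short clauses with positive
literals useless.

The formula $\phi_{\mathbf A,\mathbf B,k}$ has variables $y_{a,b,r}$ for
$a\in A$, $b\in B$, and $1\le r\le k+1$. It consists of
\begin{itemize}
\item the clause $P_a=\bigvee_{b,r}y_{a,b,r}$ for every $a\in A$,
\item the clause $\neg y_{a,b,r}\vee\neg y_{a',b',r'}$ for any two, possibly
equal, variables such that $\{(a,b),(a',b')\}$ is not a partial homomorphism.
\end{itemize}
The clauses of the second type are short.

\begin{lemma}\label{lem:game}
Duplicator wins the existential $(k+1)$-pebble game on $\mathbf A$ and
$\mathbf B$ if and only if $\phi_{\mathbf A,\mathbf B,k}$ is not
$k$-refutable.
\end{lemma}

\begin{proof}
Assume that $\F$ is a winning family. For a clause $D$, let $h(D)$ be the set
of the pairs $(a,b)$ such that $\neg y_{a,b,r}\in D$ for some $r$. Define
\[
\sigma=\{D\in K\mid h(D)\notin\F\}\,.
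\]
This set contains all clauses of the second type and does not contain $\bot$.
We prove that it is saturated. Then $\bot\notin\sigma^*$ by
Proposition~\ref{prop:char}.

Let $D\in K\setminus\sigma$ and $h=h(D)$, so that $h\in\F$ and $|h|\le k$.
Consider the set
\[
\beta=\neg D\cup\{\neg y_{a,b,r}\mid h\cup\{(a,b)\}\notin\F\}\,.
\]
If a clause $S$ is falsified by $\beta$, then $h(S)\subseteq h$. Hence,
$\beta$ falsifies no clause of $\sigma$. Next, let $l\in S\in\sigma$ and
assume that $\beta$ falsifies $S\setminus\{l\}$. The literal $l$ cannot be
positive, as we would again have $h(S)\subseteq h$. So $l=\neg y_{a,b,r}$ and
$h(S)\subseteq h\cup\{(a,b)\}$. Since $h(S)\notin\F$, also
$h\cup\{(a,b)\}\notin\F$ and $l\in\beta$. It follows that $\beta$ is closed
under $\sigma$ and contains $\cl(\sigma,\neg D)$.

For every $a\in A$, there is $b$ with $h\cup\{(a,b)\}\in\F$. At least one of
the $k+1$ variables $y_{a,b,r}$ does not occur in $D$, and its negation is
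not in $\beta$. Thus, $\beta$ does not falsify $P_a$. Altogether, $\sigma$
does not support $D$, as required.

For the opposite direction, assume $\bot\notin\sigma^*$. For a partial map
$h$, let $Q(h)=\bigvee_{(a,b)\in h}\neg y_{a,b,1}$. Let $\F$ consist of the
partial homomorphisms $h$ with $|h|\le k+1$ such that $Q(h')\notin\sigma^*$
for all $h'\subseteq h$ with $|h'|\le k$. This family contains the empty map
and is closed under subsets.

Suppose that $h\in\F$, $|h|\le k$, and there is $a$ such that
$h\cup\{(a,b)\}\notin\F$ for all $b$. Fix $b$. If $h\cup\{(a,b)\}$ is not a
partial homomorphism, this is witnessed by $(a,b)$ together with at most one
pair of $h$, because the relations are at most binary. Otherwise,
$Q(h')\in\sigma^*$ for some $h'\subseteq h\cup\{(a,b)\}$ that contains
$(a,b)$. In both cases, there is $S\in\sigma^*$ with
\[
\neg y_{a,b,1}\in S\subseteq Q(h)\cup\{\neg y_{a,b,1}\}\,.
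\]
Permuting the copies of the pair $(a,b)$ preserves the formula and, hence,
also $\sigma^*$. Therefore, $\cl(\sigma^*,\neg Q(h))$ contains
$\neg y_{a,b,r}$ for all $b$ and $r$, and it falsifies $P_a$. As $\sigma^*$
is saturated, $Q(h)\in\sigma^*$, which contradicts $h\in\F$. So $\F$ is a
winning family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Since $N\le3^n$ for every $k$, the algorithm from Section~\ref{sec:char}
works in exponential time even if $k$ is a part of the input. For hardness,
consider an instance of the $p$-pebble game. We may assume $3\le p\le|A|$,
because pebbles beyond $|A|$ do not affect the winner and the games with
$p\le2$ are solvable in polynomial time. The formula
$\phi_{\mathbf A,\mathbf B,p-1}$ is then constructible in polynomial time,
and (a) follows from Lemma~\ref{lem:game} and Theorem~\ref{thm:games}.

For a fixed $k$, the construction takes time $O(s^d)$, where $d$ does not
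depend on $k$. Let $c=1/(24d)$. An algorithm running in time $O(L^{ck})$
would solve the $(k+1)$-pebble game in time $O(s^d+s^{k/24})$. For large $k$,
this is $O(s^{(k-2)/12})$, contrary to Theorem~\ref{thm:games}.
\end{proof}

\section{Recognition of $\WC_k$}
\label{sec:wc}

\begin{lemma}\label{lem:conp}
For every fixed $k$, membership in $\WC_k$ is in coNP.
\end{lemma}

\begin{proof}
We show that $\phi\notin\WC_k$ if and only if there are a partial assignment
$\alpha$ and a variable $x$ not assigned by $\alpha$, such that
$\phi(\alpha\cup\{x\})$ and $\phi(\alpha\cup\{\neg x\})$ are $k$-refutable
and $\phi(\alpha)$ is not. By Theorem~\ref{thm:main}, such a pair can be
verified in polynomial time.

If the pair exists, then $\phi(\alpha)$ is unsatisfiable and
$\phi\notin\WC_k$. Conversely, choose a maximal $\alpha$ for which
$\phi(\alpha)$ is unsatisfiable and not $k$-refutable. It is not total, since
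otherwise $\bot\in\phi(\alpha)$. By maximality, any unassigned variable can
be used as $x$.
\end{proof}

For hardness, we use a chain of conditional implications similar to the one
in the q-Horn example of~\cite{KS20}. Let $\psi=\{C_1,\dots,C_m\}$ be a
formula with $m\ge1$. Take new variables $s_0,\dots,s_m$ and $z_1,\dots,z_k$,
and let $\mathcal E$ be the set of all $2^k$ clauses containing each of
$z_1,\dots,z_k$ and no other variable. The formula $\chi$ consists of the
clauses
\[
\begin{array}{lll}
\text{(c1)} & \neg s_j\vee s_{j-1} & 1\le j\le m,\\
\text{(c2)} & \neg l\vee\neg s_{j-1}\vee s_j & 1\le j\le m,\ l\in C_j,\\
\text{(c3)} & s_0\vee E,\quad\neg s_m\vee E & E\in\mathcal E.
\end{array}
\]

\begin{lemma}\label{lem:hard}
We have $\chi\in\WC_k$ if and only if $\psi$ is unsatisfiable.
\end{lemma}

\begin{proof}
Let $\alpha$ be a model of $\psi$. The formula $\chi(\alpha)$ consists of the
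clauses (c3) and binary clauses expressing
$s_0\Leftrightarrow\dots\Leftrightarrow s_m$. It is unsatisfiable, since (c3)
implies $s_0$ and $\neg s_m$. Each of its clauses has the form
$\neg s_i\vee s_j$ with $i\ne j$, or the form $e\vee E$, where $e$ is a
literal on some $s_i$ and $E\in\mathcal E$. Clauses of the second form are
not short, and resolving with a clause of the first form preserves both
forms. Hence, $\bot$ is not $k$-derivable and $\chi\notin\WC_k$.

Now assume that $\psi$ is unsatisfiable and let $\alpha$ be a partial
assignment such that $\chi(\alpha)$ is unsatisfiable. If $\neg s_0$ or $s_m$
belongs to $\alpha$ or is derivable from $\chi(\alpha)$ by unit resolution,
then (c3) yields the clauses of $\mathcal E(\alpha)$. They form an
unsatisfiable formula on at most $k$ variables, which is $k$-refutable. If
$\neg s_i,s_j\in\alpha$ for some $i<j$, then unit resolution on (c1) derives
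$\bot$. In the remaining case, the indices
\[
a=\max(\{0\}\cup\{j\mid s_j\in\alpha\})\,,\qquad
b=\min(\{m\}\cup\{j\mid\neg s_j\in\alpha\})
\]
satisfy $a<b$.

Every $C_j$ with $a<j\le b$ is satisfied by $\alpha$. Indeed, otherwise we
could extend $\alpha$ so that it falsifies $C_j$ and makes $s_i$ true exactly
for $i<j$, and this would satisfy $\chi$. Since $\psi$ is unsatisfiable, it
follows that $a>0$ or $b<m$. If $a>0$, then $s_a\in\alpha$ and unit
resolution on (c2) derives $\bot$ or $s_m$. If $a=0$, then
$\neg s_b\in\alpha$ and it derives $\bot$ or $\neg s_0$. In each case,
$\chi(\alpha)$ is $k$-refutable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wc}]
For a fixed $k$, the formula $\chi$ is constructible from $\psi$ in
polynomial time. The theorem follows from Lemmas~\ref{lem:conp}
and~\ref{lem:hard}.
\end{proof}

\section{Separation of Asymmetric and Symmetric Width}
\label{sec:width}

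We use a Tseitin formula on two grids joined by a complete bipartite graph.
Auxiliary variables allow one literal to determine all edges at a vertex of
the bipartite part. Informally, passing from one side to the other requires
$m$ literals describing the first side and $m$ literals describing the
second. In $k$-resolution, the latter are obtained by propagation and do not
count.

\subsection{The Formula}

Let $m\ge2$. For each side $s\in\{L,R\}$, take the grid on the vertices
$(s,i,t)$, where $1\le i,t\le m$. Its \emph{horizontal} edges join $(s,i,t)$
to $(s,i,t+1)$ and its \emph{vertical} edges join $(s,i,t)$ to $(s,i+1,t)$.
Add vertices $u_1,\dots,u_m$ and $v_1,\dots,v_m$ and, for all $i$ and $j$,
\begin{itemize}
\item an edge $a_i$ between $(L,i,m)$ and $u_i$,
\item an edge $b_j$ between $(R,j,m)$ and $v_j$,
\item an edge $x_{ij}$ between $u_i$ and $v_j$.
\end{itemize}
The edges are boolean variables. The \emph{equation} of a vertex says that
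the sum of the incident edges is $0$ modulo $2$, except that for $(L,1,1)$
the sum is $1$.

We represent these equations by a formula $\theta_m$, writing $x^1=x$ and
$x^0=\neg x$. A grid vertex has degree at most $4$. For each assignment of
its incident edges that violates its equation, $\theta_m$ contains the clause
excluding this assignment.

For $u_i$, we introduce a variable $p_{i,w}$ for every non-empty binary word
$w$ of length at most $m$. Its intended meaning is that $w$ is a prefix of
$x_{i1}\dots x_{im}$. For the empty word $\varepsilon$, the symbol
$p_{i,\varepsilon}$ stands for the constant true and is eliminated from the
clauses. For $1\le t\le m$, every word $w$ of length $t-1$, and every bit
$c$, we include
\[
\neg p_{i,wc}\vee p_{i,w}\,,\qquad
\neg p_{i,wc}\vee x_{it}^{c}\,,\qquad
\neg p_{i,w}\vee x_{it}^{1-c}\vee p_{i,wc}\,.
\]
For every word $w$ of length $m$, we include $\neg p_{i,w}\vee a_i^{c}$,
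where $c$ is the parity of $w$. The vertex $v_j$ is treated in the same way,
with variables $q_{j,w}$ for the prefixes of $x_{1j}\dots x_{mj}$ and with
$b_j$ in place of $a_i$.

\subsection{Upper Bound on the Asymmetric Width}

\begin{lemma}\label{lem:awid}
The formula $\theta_m$ is $(m+3)$-refutable.
\end{lemma}

\begin{proof}
Let $k=m+3$. All clauses of $\theta_m$ are short, so they belong to
$\sigma^*$. We use the fact that $\sigma^*$ is saturated. In particular, it
contains every short superclause of its member, and it contains $C$ whenever
it contains both $C\vee y$ and $C\vee\neg y$.

Order the vertices $(s,i,t)$ of one grid by $t$ and then by $i$. For an
initial segment $U$, let $\partial U$ be the set of the edges with exactly
one end in $U$. We have $|\partial U|\le m+1$, and the sum of the equations
of the vertices in $U$ is an equation on $\partial U$. We show by induction
that for every assignment of $\partial U$ violating it, the clause excluding
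this assignment is in $\sigma^*$.

For $U=\emptyset$, there is no such assignment. Let $U'=U\cup\{v\}$ be the
next segment and consider a violating assignment of $\partial U'$. At most
two edges join $v$ to $U$. Every extension of the assignment to these edges
violates the equation of $U$ or the equation of $v$. The clause excluding the
extension has at most $m+3$ literals, so it is in $\sigma^*$. Eliminating the
additional edges completes the induction step. Taking the whole grids for
$U$, we obtain that $\sigma^*$ contains the clauses excluding all assignments
of $a_1,\dots,a_m$ of even parity and all assignments of $b_1,\dots,b_m$ of
odd parity.

For words $w_1,\dots,w_m$ of length at most $m$, let
\[
D(w_1,\dots,w_m)=\bigvee_{i:\,w_i\ne\varepsilon}\neg p_{i,w_i}\,.
\]
We prove that this clause is in $\sigma^*$ by downward induction on the total
length of the words. Assume first that all of them have length $m$. The
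closure of $\neg D(w_1,\dots,w_m)$ under $\sigma^*$ contains the literals
saying that the matrix $(x_{ij})$ has rows $w_1,\dots,w_m$. Through the
variables $p_{i,w}$ and $q_{j,w}$, it also contains the literals setting each
$a_i$ to the parity of row $i$ and each $b_j$ to the parity of column $j$.
The resulting assignments of $a_1,\dots,a_m$ and $b_1,\dots,b_m$ have the
same parity. One of them therefore falsifies a clause from the previous
paragraph, and $D(w_1,\dots,w_m)$ is supported.

Assume now that $w_i$ has length $t-1<m$ and let $D=D(w_1,\dots,w_m)$. For
each bit $c$, the closure of $\neg D\cup\{x_{it}^c\}$ contains $p_{i,w_ic}$.
Hence, it falsifies the clause $D(w_1,\dots,w_ic,\dots,w_m)$, which is in
$\sigma^*$ by the induction hypothesis. So $D\vee x_{it}$ and
$D\vee\neg x_{it}$ are in $\sigma^*$, and so is $D$. In the end, we obtain
$\bot=D(\varepsilon,\dots,\varepsilon)\in\sigma^*$.
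\end{proof}

\subsection{Lower Bound on the Symmetric Width}

The proof uses the usual argument for Tseitin formulas, in which the only
violated equation is moved along a path, see~\cite{BW01,AD08}.

Partition the variables of $\theta_m$ into \emph{lines}.
\begin{itemize}
\item The \emph{track} $(L,i)$ consists of the horizontal edges between the
vertices $(L,i,\cdot)$, the edge $a_i$, all edges $x_{ij}$, and all variables
$p_{i,w}$.
\item The \emph{track} $(R,j)$ consists of the horizontal edges between the
vertices $(R,j,\cdot)$, the edge $b_j$, and all variables $q_{j,w}$.
\item The \emph{vertical} $(s,t)$ consists of the vertical edges between the
vertices $(s,\cdot,t)$.
\end{itemize}
A grid vertex $(s,i,t)$ is \emph{free} for a set of variables $V$ if $V$ is
disjoint from both the track $(s,i)$ and the vertical $(s,t)$. If
$|V|\le2m-1$, then the lines of one side contain at most $m-1$ variables of
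$V$, so that side has a free vertex.

An assignment $z$ of the edges extends to an assignment $\hat z$ of all
variables by the intended meaning of $p_{i,w}$ and $q_{j,w}$. We say that $z$
has its \emph{defect} at a grid vertex $v$ if it violates the equation of $v$
and no other. In this case, $\hat z$ satisfies all clauses of $\theta_m$ that
do not come from $v$.

\begin{lemma}\label{lem:move}
Let $v$ and $v'$ be free for $V$ and let $z$ have its defect at $v$. Then
there is $z'$ with its defect at $v'$ such that $\hat z$ and $\hat z'$ agree
on $V$.
\end{lemma}

\begin{proof}
Flipping the edges of a path from $v$ to $v'$ moves the defect to $v'$. If
$v=(s,i,t)$ and $v'=(s,i',t')$, follow the track $(s,i)$ to $(s,i,t')$ and
then the vertical $(s,t')$. If the two vertices are $(L,i,t)$ and $(R,j,t')$,
use the horizontal edges of their tracks and the edges $a_i$, $x_{ij}$,
$b_j$. Besides the edges of the path, only the variables $p_{i,w}$ and
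$q_{j,w}$ can change, and only in the second case. All variables that change
thus belong to lines disjoint from $V$.
\end{proof}

\begin{lemma}\label{lem:wid}
We have $\wid(\theta_m)\ge2m-1$.
\end{lemma}

\begin{proof}
Call a clause $C$ \emph{critical} if it is falsified by some $\hat z$, where
$z$ has its defect at a vertex free for $\var(C)$. The clause $\bot$ is
critical, as witnessed by the zero assignment and the vertex $(L,1,1)$. No
clause of $\theta_m$ is critical. Indeed, a clause of $\theta_m$ falsified by
$\hat z$ comes from the vertex with the defect, and its variables lie on the
track and the vertical of this vertex.

Let a critical clause $C$ with $|C|\le2m-2$ be the resolvent of two clauses
on a variable $y$, and let $z$ be a witness for $C$. Choose a vertex $v'$
free for $\var(C)\cup\{y\}$. By Lemma~\ref{lem:move} with $V=\var(C)$, there
is $z'$ with its defect at $v'$ such that $\hat z'$ falsifies $C$. Then
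$\hat z'$ falsifies one of the parents. The variables of this parent belong
to $\var(C)\cup\{y\}$, so the parent is critical.

In a refutation of width at most $2m-2$, we could thus pass from $\bot$
through critical clauses to a clause of $\theta_m$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Take $\phi=\theta_m$ with $m=k-3$ and use Lemmas~\ref{lem:awid}
and~\ref{lem:wid}.
\end{proof}

\section{Conclusion and Further Research}
\label{sec:further}

We have shown that the long clauses allowed in $k$-resolution are no obstacle
to polynomial time proof search. Everything the system derives is determined
by its short consequences and their dual rail closure. The exponent of the
running time is linear in $k$, and we do not know the best constant factor.
The term $n^{2k}$ in Theorem~\ref{thm:main} comes from testing every short
clause against the closure associated with every other short clause.

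\begin{question}
Is there $c<2$ such that for every fixed $k$, one can decide $k$-refutability
in time $O(n^{ck}\lVert\phi\rVert)$?
\end{question}

The formula $\theta_m$ has $\Theta(m2^m)$ variables, so its width is only
logarithmic in its size.

\begin{question}
Are there $k$-refutable formulas of bounded clause length and of size
polynomial in $k$ that require width $(2-o(1))k$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AD08}
A.~Atserias and V.~Dalmau.
A combinatorial characterization of resolution width.
\emph{Journal of Computer and System Sciences}, 74(3):323--334, 2008.

\bibitem{AFT11}
A.~Atserias, J.~K. Fichte, and M.~Thurley.
Clause-learning algorithms with many restarts and bounded-width resolution.
\emph{Journal of Artificial Intelligence Research}, 40:353--373, 2011.

\bibitem{BKS04}
P.~Beame, H.~Kautz, and A.~Sabharwal.
Towards understanding and harnessing the potential of clause learning.
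\emph{Journal of Artificial Intelligence Research}, 22:319--351, 2004.

\bibitem{BW01}
E.~Ben-Sasson and A.~Wigderson.
Short proofs are narrow---resolution made simple.
\emph{Journal of the ACM}, 48(2):149--169, 2001.

\bibitem{B12}
C.~Berkholz.
On the complexity of finding narrow proofs.
In \emph{FOCS 2012}, pages 351--360, 2012.

\bibitem{B13}
C.~Berkholz.
Lower bounds for existential pebble games and $k$-consistency tests.
\emph{Logical Methods in Computer Science}, 9(4), 2013.

\bibitem{BKNW09}
C.~Bessiere, G.~Katsirelos, N.~Narodytska, and T.~Walsh.
Circuit complexity and decompositions of global constraints.
In \emph{IJCAI 2009}, pages 412--418, 2009.

\bibitem{BK14}
O.~Beyersdorff and O.~Kullmann.
Unified characterisations of resolution hardness measures.
In \emph{SAT 2014}, LNCS 8561, pages 170--187, 2014.

\bibitem{BKB96}
M.~Buro and H.~Kleine B\"uning.
On resolution with short clauses.
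\emph{Annals of Mathematics and Artificial Intelligence}, 18:243--260, 1996.

\bibitem{CKV12}
O.~\v{C}epek, P.~Ku\v{c}era, and V.~Vl\v{c}ek.
Properties of SLUR formulae.
In \emph{SOFSEM 2012}, LNCS 7147, pages 177--189, 2012.

\bibitem{C70}
C.~L. Chang.
The unit proof and the input proof in theorem proving.
\emph{Journal of the ACM}, 17(4):698--707, 1970.

\bibitem{DG84}
W.~F. Dowling and J.~H. Gallier.
Linear-time algorithms for testing the satisfiability of propositional Horn
formulae.
\emph{Journal of Logic Programming}, 1(3):267--284, 1984.

\bibitem{GK13}
M.~Gwynne and O.~Kullmann.
Towards a theory of good SAT representations.
arXiv:1302.4421, 2013.

\bibitem{JP12}
P.~Jeavons and J.~Petke.
Local consistency and SAT-solvers.
\emph{Journal of Artificial Intelligence Research}, 43:329--351, 2012.

\bibitem{KB93}
H.~Kleine B\"uning.
On generalized Horn formulas and $k$-resolution.
\emph{Theoretical Computer Science}, 116(2):405--413, 1993.

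\bibitem{KP03}
Ph.~G. Kolaitis and J.~Panttaja.
On the complexity of existential pebble games.
In \emph{CSL 2003}, LNCS 2803, pages 314--329, 2003.

\bibitem{KV95}
Ph.~G. Kolaitis and M.~Y. Vardi.
On the expressive power of Datalog: tools and a case study.
\emph{Journal of Computer and System Sciences}, 51(1):110--134, 1995.

\bibitem{KS20}
P.~Ku\v{c}era and P.~Savick\'y.
Bounds on the size of PC and URC formulas.
arXiv preprint, January 2020.

\bibitem{K99}
O.~Kullmann.
Investigating a general hierarchy of polynomially decidable classes of CNF's
based on short tree-like resolution proofs.
ECCC Report TR99-041, 1999.

\end{thebibliography}
\end{document}
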